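\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Loc}{\mathsf{D}_{\mathrm{lc}}}
\newcommand{\Pk}{\mathsf{P}}
\newcommand{\SSi}{\mathrm{SS}}
\newcommand{\dSS}{\dot{\mathrm{SS}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
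\newcommand{\ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

\begin{document}

\title[Quantization by wave packets]
{Quantization of exact Lagrangian submanifolds by wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a compact connected exact Lagrangian submanifold of a cotangent
bundle $T^*M$. We give a short proof of Guillermou's theorem that the conic
lift of $L$ is, away from the zero section, the microsupport of a canonical
sheaf on $M\times\R$. The sheaf comes from integrating over $L$ a family of
sheaves with small supports. The same argument shows that $L\to M$ is a
homotopy equivalence and that the Maslov class of $L$ vanishes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a connected manifold of positive dimension and let $L\subset T^*M$
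be a compact connected exact Lagrangian submanifold without boundary. We write
$\pi\colon L\to M$ for the projection. A primitive $f$ of the Liouville form
on $L$ determines a conic Lagrangian submanifold of $T^*(M\times\R)$,
\begin{equation}\label{eq:Lambda}
\Lambda=\{(x,t;\tau\xi,\tau);\ (x;\xi)\in L,\ t=-f(x;\xi),\ \tau>0\}.
\end{equation}
Guillermou~\cite{G12} proved that there is a unique bounded complex of sheaves
on $M\times\R$ which has microsupport $\Lambda$ away from the zero section,
vanishes for $t\ll0$ and is the constant sheaf for $t\gg0$. Along the way he
recovered results of Fukaya--Seidel--Smith~\cite{FSS08}, Nadler~\cite{N09},
Abouzaid~\cite{A12} and Kragh~\cite{Kr13}: the map $\pi$ is a homotopy
equivalence, and the Maslov and relative Stiefel--Whitney classes of $L$
vanish. We give a simpler proof of all these statements. They appear below as
Theorems~\ref{thm:homotopy} and~\ref{thm:main} and
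Corollary~\ref{cor:maslov}.

The proof in~\cite{G12}, which is simplified in~\cite{G23}, starts from the
Kashiwara--Schapira stack of $\Lambda$. One computes the obstructions to the
existence of global objects of this stack. One then represents such objects by
sheaves microsupported on two nearby copies of $\Lambda$, using generic
position, microlocal cut-off and the functor $\mu hom$. The Maslov class is
handled by a parallel theory for triangulated orbit categories. The doubling
step has been extended to much more general settings, with
$\infty$-categories, by Jin--Treumann~\cite{JT17},
Nadler--Shende~\cite{NS20} and Kuo--Li~\cite{KL22}, again starting from the
same stack. On the Floer-theoretic side, Viterbo~\cite{V19} constructs the
sheaf and Husin--Kragh~\cite{HK24} simplify the proof that the Maslov class
vanishes. The twisted generating functions of~\cite{ACGK} take the homotopy
equivalence as an input.

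Our proof uses no Kashiwara--Schapira stack, $\mu hom$, cut-off lemma, generic
position, orbit category or twisted sheaf, and it computes no obstruction
class. It takes place in ordinary derived categories. Its sheaf-theoretic
inputs are the proper and non-characteristic bounds for microsupports, the
quantization of Hamiltonian isotopies~\cite{GKS12}, and the usual gluing lemma
for complexes. The theory of simple sheaves enters only in the last section,
to read off the Maslov class from the finished sheaf.

\subsection*{Wave packets}
On $L\times\R$, the sheaf $\kk_{L\times[0,\eps)}$ is the integral over
$\ell\in L$ of the constant sheaves on the lenses
\[
Z_\ell=\{(y,t);\ \dist(\ell,y)^2\le t<\eps\}.
\]
We would like to move it to $M\times\R$ along a Weinstein neighborhood of $L$.
No Hamiltonian isotopy is available to do this globally. However, the
microsupport of a single lens is very small, and on such a small set the
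Weinstein embedding does come from an isotopy. So each lens can be moved. We
call \emph{packet} a sheaf on $L\times M\times\R$ whose microsupport lies in
that of the moved family. Locally on $L$, a packet is the moved family
tensored with a complex of $\kk$-modules.

\subsection*{Integration}
Integration over $L$ sends packets to sheaves microsupported on two copies of
$\Lambda$. It is fully faithful, because the question is local on $L$ and
becomes an adjunction formula for the original lenses. We pull the two copies
apart and restrict to a level between them. This embeds the category of
packets in the category of locally constant complexes on $M$. The image is
stable under direct sums and tensor products. Over a field, such a subcategory
is either zero or everything.

\subsection*{Gluing}
It is thus enough to find one non-zero packet, of any size. Over $\Z/2$ the
sum of all shifts of the local families glues without obstruction. Hence some
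packet corresponds to the constant sheaf $\Z/2$ on $M$, and a dimension count
shows that it has rank one. The packet corresponding to $\Z/4$ then fixes the
shifts and signs needed to glue over $\Z$, since
$\Z^\times=(\Z/4)^\times$.

\subsection*{Origin of the ideas}
Doubling $\Lambda$, separating the copies by an isotopy, and the full
faithfulness of the restriction at infinity are taken from~\cite{G12}; for
doubling see also~\cite{V19}. We reprove what we need of this. Tensoring with
local systems on $M$ is also used in~\cite{G12}, and our $1$-periodic packet
plays the role of the orbit category there. Lemma~\ref{lem:vanishing} is a
one-sided form of Tamarkin's separation theorem~\cite{T08}. The family of
lenses is a variant of the kernel of the geodesic flow in~\cite{GKS12}, and
lenses serve as test objects in~\cite{GV24}. Families of local models appear
in Tamarkin~\cite{T15} and in Jin~\cite[\S3.3]{J20}, who describes the
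microlocal stack through a weighted blow-up of $L\times\R^n\times\R$. The name
``wave packet'' comes from~\cite{CF78}. Lemma~\ref{lem:ideal} is a standard
telescope argument, as in~\cite{R97}. What we believe to be new is the
construction of the doubled sheaf as a single direct image
(Sections~\ref{sec:packets} and~\ref{sec:integration}) and the treatment of
the obstructions (Section~\ref{sec:gluing}).

\part{Preliminaries on sheaves}

\section{Microlocal theory of sheaves}

Let $\kk$ be a non-zero commutative ring of finite global dimension. For a
manifold $Y$ we denote by $\D(\kk_Y)$ the unbounded derived category of
sheaves of $\kk$-modules. The functors $u_*$, $u_!$, $\otimes$, $\shom$ and
$\Gamma_S$ are always derived. For $S\subset Y$ locally closed, $F_S$ is the
extension by zero of $F|_S$. For $E\in\D(\kk)$, $E_S$ is the constant complex
on $S$ extended by zero. In tensor products we often omit inverse images by
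projections.

\subsubsection*{Microsupport}
We write $\SSi(F)$ for the microsupport of $F$ and $\dSS(F)$ for its part
outside the zero section. We use the following facts from~\cite[\S2.7,
\S\S5.1--5.4]{KS90}. For unbounded complexes see~\cite{RS18} and the account
in~\cite[Parts~1 and~2]{G23}.
\begin{itemize}
\item[(S1)] Let $u\colon Y\to Y'$ be a map of manifolds. If $u$ is proper on
the support of $F$, every covector of $\SSi(u_!F)$ has a pull-back which lies
in $\SSi(F)$. If no covector of $\dSS(G)$ pulls back to zero, then
$\SSi(u^{-1}G)$ and $\SSi(u^!G)$ consist of pull-backs of covectors of
$\SSi(G)$.
\item[(S2)] If $\dSS(F)\cap(-\dSS(G))=\emptyset$, then
$\SSi(F\otimes G)\subset\SSi(F)+\SSi(G)$. If
$\dSS(F)\cap\dSS(G)=\emptyset$, then
$\SSi(\shom(F,G))\subset\SSi(G)-\SSi(F)$.
\item[(S3)] Let $\varphi$ be a smooth function. If
$d\varphi(y)\notin\SSi(F)$, then
$(\Gamma_{\{\varphi\ge\varphi(y)\}}F)_y\simeq0$. If this hypothesis holds for
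all $y$ and $F$ has compact support, then $\RG(Y;F)\simeq0$. If $0$ is a
regular value of $\varphi$, then $\dSS(\kk_{\{\varphi\ge0\}})$ and
$\dSS(\kk_{\{\varphi<0\}})$ both consist of the positive multiples of
$d\varphi$ along $\{\varphi=0\}$.
\item[(S4)] We have $\dSS(F)=\emptyset$ if and only if the cohomology sheaves
of $F$ are locally constant. Such complexes form a subcategory $\Loc(\kk_Y)$,
and they are constant on contractible open sets. If $C$ is a locally closed
convex set, the inverse image by $Y\times C\to Y$ is fully faithful. If $C$ is
open, it is an equivalence on $\Loc$. In particular, homotopic maps induce
isomorphic inverse image functors on $\Loc$.
\end{itemize}
Simple sheaves along a conic Lagrangian submanifold are defined
in~\cite[Def.~7.5.4]{KS90}. The sheaf $\kk_{\{\varphi\ge0\}}$ of (S3) is
simple. Simplicity at a covector is unchanged by a morphism whose cone has no
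microsupport at this covector.

\subsubsection*{Jet spaces}
Let $N$ be a manifold, with Liouville form $\alpha_N$. We endow
$J^1N=T^*N\times\R$ with the contact form $dt+\alpha_N$. We identify
$(x,\xi,t)\in J^1N$ with the half-line $\{(x,t;\tau\xi,\tau);\ \tau>0\}$ in
$T^*(N\times\R)$. Subsets of $J^1N$ are then conic subsets of $\{\tau>0\}$,
and contact maps preserving the coorientation are homogeneous symplectic maps.
We denote by $T_c$ the translation $t\mapsto t+c$, acting on spaces and on
sheaves.

\subsubsection*{Hamiltonian isotopies}
Assume that $M$ is compact and set $X=M\times\R$. A compactly supported
contact isotopy of $J^1M$ extends by the identity to a homogeneous Hamiltonian
isotopy of $T^*X$ minus the zero section. Let $g$ be its time-one map.

\begin{theorem}[{\cite[Prop.~3.2, Thm.~3.7]{GKS12}}]\label{thm:GKS}
The isotopy determines a kernel $K_g\in\Db(\Z_{X\times X})$ which is the
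constant sheaf on the diagonal outside a compact set. The set $\dSS(K_g)$ is
$\{(g(z),-z)\}$ and $K_g$ is simple along it. The kernel $K_g$ is invertible
for the composition of kernels, and its inverse has the same properties with
respect to $g^{-1}$.
\end{theorem}

For any manifold $P$, composition with $K_g$ in the variable $X$ is an
autoequivalence of $\D(\kk_{P\times X})$, which we also denote by $K_g$. It
has the following properties.
\begin{itemize}
\item[(K1)] It does not change a sheaf for $|t|\gg0$. By base change and the
projection formula, it commutes with direct sums, with change of scalars, and
with inverse images, proper direct images and tensor products in the variable
$P$.
\item[(K2)] If $\dSS(A)\subset\{\tau>0\}$, then
$\dSS(K_gA)=(\id\times g)(\dSS(A))$, by (S1) and (S2). When $P$ is a point,
$K_g$ preserves simple sheaves \cite[Thm.~7.5.11]{KS90}.
\item[(K3)] We have $K_g(G\otimes E)\simeq K_g(G)\otimes E$, functorially in
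$G\in\D(\kk_X)$ and $E\in\Loc(\kk_X)$.
\end{itemize}
To see (K3), let $I$ be an open time interval containing $[0,1]$.
By~\cite[Prop.~3.12]{GKS12}, restriction to time $0$ is an equivalence from
the sheaves on $X\times I$ microsupported in the trace of the isotopy, together
with the zero section, to $\D(\kk_X)$. Its inverse followed by restriction to
time $1$ is $K_g$. By (S2), tensoring with $E$ preserves this condition on the
microsupport.

\subsubsection*{Gluing}
The next statement is the gluing lemma of~\cite[\S3.2]{BBD}, in the form given
in~\cite[Tag~0D6C]{Stacks}.

\begin{lemma}\label{lem:BBD}
Let $\mathcal B$ be an open covering of $Y$ such that the intersection of two
members is a union of members. Let $A_U\in\D(\kk_U)$, $U\in\mathcal B$, be
given with transitive isomorphisms $A_U|_V\simeq A_V$ for $V\subset U$. Assume
that $\Hom(A_U,A_U[m])=0$ for all $U$ and all $m<0$. Then there exists
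$A\in\D(\kk_Y)$ with compatible isomorphisms $A|_U\simeq A_U$, and these data
are unique up to a unique isomorphism.
\end{lemma}

\section{Restriction at infinity}

Let $N$ be a compact manifold and $\pr\colon N\times\R\to N$ the projection.
We call $F\in\D(\kk_{N\times\R})$ \emph{tame} if $\dSS(F)$ is a compact subset
of $J^1N$. By (S4) there are then $F_\pm\in\Loc(\kk_N)$ such that
$F\simeq\pr^{-1}F_\pm$ for $\pm t\gg0$.

\begin{lemma}\label{lem:vanishing}
Let $F$ and $G$ be tame, and assume that one of them has compact support. If
$\dSS(F)\cap T_c(\dSS(G))=\emptyset$ for all $c>0$, then $\RHom(F,G)\simeq0$.
\end{lemma}
\begin{proof}
(i) On $N\times\R\times\R$ we set $u(x,t,c)=(x,t)$, $v(x,t,c)=(x,t-c)$ and
$w(x,t,c)=c$. Let
\[
H=w_*\shom(u^{-1}F,v^!G)\in\D(\kk_\R).
\]
By base change, $\RG_{\{c\}}(\R;H)\simeq\RHom(F,T_cG)$.

The non-zero covectors of $\SSi(u^{-1}F)$ have the form $(\xi,\tau,0)$ with
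$\tau>0$. Those of $\SSi(v^!G)$ have the form $(\xi',\tau',-\tau')$ with
$\tau'>0$. So (S2) applies. Since $w$ is proper on the support, so does (S1).
They show that a covector $(c;\gamma)\in\dSS(H)$ satisfies $\gamma<0$ and
$\dSS(F)\cap T_c(\dSS(G))\neq\emptyset$. Hence $H$ is constant on
$(0,+\infty)$ and $(0;1)\notin\SSi(H)$.

\smallskip\noindent
(ii) If $F'$ is tame with compact support, then $\pr_*F'\simeq\pr_!F'\simeq0$.
Indeed, its restriction to a line $\{x\}\times\R$ has microsupport in
$\{\tau\ge0\}$ by (S1), and we apply (S3) with $\varphi=-t$.

Let $c\gg0$. If $G$ has compact support, then $F\simeq\pr^{-1}F_+$ near the
support of $T_cG$, so that $\RHom(F,T_cG)\simeq\RHom(F_+,\pr_*G)\simeq0$. If
$F$ has compact support, then $T_cG\simeq\pr^!G_-[-1]$ near this support, so
that $\RHom(F,T_cG)\simeq\RHom(\pr_!F,G_-[-1])\simeq0$.

\smallskip\noindent
(iii) By (i) and (ii), $H$ vanishes on $(0,+\infty)$. Therefore
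$\RHom(F,G)\simeq(\Gamma_{\{0\}}H)_0\simeq(\Gamma_{[0,+\infty)}H)_0$. This is
zero by (S3).
\end{proof}

From now on, until Theorem~\ref{thm:homotopy}, \emph{we assume that $M$ is
compact}. We set $X=M\times\R$ and $a=1+\max|f|$. Since $L$ is embedded, we
have
\begin{equation}\label{eq:nochord}
\Lambda\cap T_c(\Lambda)=\emptyset\qquad\text{for all } c\neq0.
\end{equation}

\begin{proposition}\label{prop:infinity}
Let $F,G\in\D(\kk_X)$ with $\dSS(F),\dSS(G)\subset\Lambda$.
\begin{itemize}
\item[(i)] If $G_-\simeq0$, then $\RHom(F,G)\isoto\RHom(F_+,G_+)$.
\item[(ii)] If $F_+\simeq0$, then $\RHom(F,G)\isoto\RHom(F_-,G_-)$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The sheaf $G_{\{t<a\}}$ has compact support. By (S2) its microsupport in
$J^1M$ lies in $\Lambda\cup\{\xi=0,\,t=a\}$, and it is tame. The upward
translates of this set miss $\Lambda$, so $\RHom(F,G_{\{t<a\}})\simeq0$ by
Lemma~\ref{lem:vanishing}. Hence
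$\RHom(F,G)\simeq\RHom(F,G_{\{t\ge a\}})\simeq\RHom(F_+,G_+)$.

\smallskip\noindent
(ii) In the same way $F_{\{t\ge-a\}}$ is tame, with compact support and with
microsupport in $\Lambda\cup\{\xi=0,\,t=-a\}$. This set misses the upward
translates of $\Lambda$. Hence
$\RHom(F,G)\simeq\RHom(F_{\{t<-a\}},G)\simeq\RHom(F_-,G_-)$.
\end{proof}

For $c>0$ we let $\D_c$ be the full subcategory of $\D(\kk_X)$ of the $G$ with
compact support and $\dSS(G)\subset\Lambda\cup T_c(\Lambda)$.

\begin{corollary}\label{cor:middle}
The functor $\D_{2a+2}\to\Loc(\kk_M)$, $G\mapsto G|_{M\times\{a+1\}}$, is
fully faithful.
\end{corollary}
\begin{proof}
We cover $X$ by $X'=\{t<a+2\}$ and $X''=\{t>a\}$. After stretching the
variable $t$ near the finite end of each interval,
Proposition~\ref{prop:infinity}~(i) applies on $X'$, and (ii) applies on $X''$
to the translate of $\Lambda$. So, for two objects of $\D_{2a+2}$, the
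complexes $\RHom$ over $X'$ and over $X''$ both restrict isomorphically to
$\RHom$ over $X'\cap X''$. By (S4) the latter is $\RHom$ over
$M\times\{a+1\}$. We conclude by the Mayer--Vietoris triangle.
\end{proof}

\section{Locally constant complexes}

\begin{lemma}\label{lem:ideal}
Let $\kk$ be a field. Let $\mathcal I\subset\Loc(\kk_M)$ be a strictly full
triangulated subcategory which is stable under countable direct sums and under
tensor product with any object of $\Loc(\kk_M)$. If $\mathcal I\neq0$, then
$\kk_M\in\mathcal I$.
\end{lemma}
\begin{proof}
Let $E\in\mathcal I$ be non-zero. We complete the evaluation morphism to a
triangle
\[
E\otimes\shom(E,\kk_M)\to\kk_M\xrightarrow{u}C\xrightarrow{+1}.
\]
Its first term is in $\mathcal I$. Since $M$ is connected, all stalks of $E$
are non-zero. So the evaluation is onto on the cohomology of stalks, and $u$
vanishes on stalks. The morphisms
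$u_m=\id\otimes u\colon C^{\otimes m}\to C^{\otimes(m+1)}$ then also vanish on
stalks, and their cones are in $\mathcal I$.

The compositions $\kk_M\to C^{\otimes m}$ have cones in $\mathcal I$. Hence so
does their sum
$\theta\colon\bigoplus_{m\ge0}\kk_M\to\bigoplus_{m\ge0}C^{\otimes m}$; we call
this cone $Q$. Let $\sigma'$ and $\sigma$ be the endomorphisms of the two sums
which raise $m$ by one, given by the identities and by the $u_m$. Then
$\theta(1-\sigma')=(1-\sigma)\theta$. The morphism $1-\sigma$ is invertible,
because $\sigma$ vanishes on stalks. The cone of $1-\sigma'$ is $\kk_M$. The
octahedral axiom for $\theta\circ(1-\sigma')$ thus gives a triangle
$\kk_M\to Q\to Q\xrightarrow{+1}$.
\end{proof}

\part{Wave packets}

In this part $\kk$ is $\Z$ or a field. We will use the following elementary
fact about $E,E'\in\D(\kk)$:
\begin{equation}\label{eq:pic}
E\otimes E'\simeq\kk\quad\Longrightarrow\quad
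E\simeq\kk[d]\ \text{ for some } d\in\Z.
\end{equation}

\section{Definition and local structure}\label{sec:packets}

\subsection*{Charts}
Weinstein's theorem gives a symplectic embedding $\psi$ of a disc bundle
$\Omega\subset T^*L$ into $T^*M$ which is the inclusion on $L$. The form
$\psi^*\alpha_M-\alpha_L$ is closed and restricts to $df$ on $L$. So it equals
$dh$ for a function $h$ extending $f$. We define
\[
j\colon\Omega\times\R\to J^1M,\qquad
j(y,\eta,t)=(\psi(y,\eta),\,t-h(y,\eta)).
\]
This open embedding preserves the contact forms, commutes with the
translations $T_c$, and maps $\{\eta=0,\,t=c\}$ onto $T_c(\Lambda)$.

A \emph{chart} is a pair $(e,g)$, where $e$ is an open embedding of an open
set $O\subset L$ into $M$ and $g$ is the time-one map of a given compactly
supported contact isotopy of $J^1M$. We also write $e$ for the induced
embeddings $O\times\R\to X$ and $J^1O\to J^1M$.

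\begin{lemma}\label{lem:chart}
For each $\ell\in L$ there is a chart such that $g\circ e=j$ near
$(\ell,0,0)$.
\end{lemma}
\begin{proof}
We choose any open embedding $e$ of a neighborhood of $\ell$. Then
$\psi\circ e^{-1}$ is a germ of symplectomorphism between two points of
$T^*M$. Every such germ extends to a compactly supported Hamiltonian
diffeomorphism: these diffeomorphisms act transitively, a germ fixing a point
is joined to its linear part by rescaling in Darboux coordinates, and the
symplectic group is connected.

We lift the Hamiltonian isotopy to an isotopy of $J^1M$ preserving the contact
form. Near our point, its time-one map differs from $j\circ e^{-1}$ by a
translation $T_c$, which we absorb in the isotopy. Finally we cut off the
contact Hamiltonian outside a neighborhood of the trajectory of the point.
\end{proof}

We fix Riemannian metrics on $L$ and $M$. We denote open balls by $\ball$ and
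let $r$ be half the injectivity radius of $M$. For $\delta>0$ we consider the
boxes
\[
Q_\ell=\{(y,\eta,t)\in J^1L;\ \dist(\ell,y),\,|\eta|,\,|t|<6\delta\}.
\]
By Lemma~\ref{lem:chart} and the compactness of $L$, we can fix $\delta$ such
that $6\delta$ is less than $1$ and than the injectivity radius of $L$, and
such that, for every $\ell\in L$:
\begin{itemize}
\item[(C1)] there is a chart, said to be \emph{adapted to $\ell$}, with
$g\circ e=j$ on $Q_\ell$;
\item[(C2)] the projection of $j(Q_\ell)$ to $X$ lies in
$\ball(\pi(\ell),r)\times(-a,a)$.
\end{itemize}

\subsection*{The family of lenses}
We set $\eps=\delta^2$, $\rho(\ell,y)=\dist(\ell,y)^2$ and
\[
Z=\{(\ell,y,t)\in L\times L\times\R;\ \rho(\ell,y)\le t<\eps\}.
\]
For $S\subset L$ we let $Z_S$ be the part of $Z$ where $\ell\in S$. By (S2)
and (S3), $\dSS(\kk_Z)$ is contained in the set $\Sigma_0$ of the covectors
\begin{equation}\label{eq:Sigma}
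\begin{gathered}
\tau\,(dt-s\,d\rho)\quad\text{at points of }\overline Z,
\qquad\tau>0,\quad 0\le s\le1,\\
\text{where $t=\rho$ if $s>0$, and $t=\eps$ if $s<1$.}
\end{gathered}
\end{equation}
Such a covector has a first component in $T^*_\ell L$ and a second component,
which defines a point $(y,\eta,t)$ of $J^1L$. We need two properties.
\begin{itemize}
\item[(Z1)] We have $\dist(\ell,y)\le\delta$, $|\eta|\le2\delta$ and
$0\le t\le\eps$.
\item[(Z2)] If the first component is zero, then $\eta=0$ and
$t\in\{0,\eps\}$.
\end{itemize}
The first is clear. For the second, either $s=0$ and then $t=\eps$, or $s>0$
and then $y=\ell$ and $t=0$. In both cases $s\,d\rho=0$.

We apply $j$ to the second component and set
\[
\Sigma=(\id_{T^*L}\times j)(\Sigma_0)\ \subset\ T^*(L\times X).
\]
This set lies in $\{\tau>0\}$ and is compact modulo scaling.

\begin{definition}
Let $U\subset L$ be open. A \emph{packet} over $U$ is an object
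$A\in\D(\kk_{U\times X})$ such that $\dSS(A)\subset\Sigma$ and $A$ vanishes
for $t\ll0$. Packets form a full triangulated subcategory $\Pk(\kk_U)$.
\end{definition}

By (S2), $\Pk(\kk_U)$ is stable under tensor product with $\Loc(\kk_U)$. By
(C2), a packet is locally constant outside the set
\begin{equation}\label{eq:support}
\{(\ell,x,t);\ \dist(\pi(\ell),x)\le r,\ |t|\le a\}.
\end{equation}
For fixed $\ell$, the complement of this set in $X$ is connected. Hence every
packet is supported in~\eqref{eq:support}.

\subsection*{Local structure}
We call an open subset of $L$ \emph{small} if it is contractible and contained
in some $\ball(\ell_0,4\delta)$. The small sets form a basis of the topology.
To a chart adapted to $\ell_0$ we attach the functor
\[
\Theta=K_g\circ(\id\times e)_!\colon
\D(\kk_{P\times O\times\R})\to\D(\kk_{P\times X}).
\]
It is fully faithful for every manifold $P$.

\begin{proposition}\label{prop:local}
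Let $U\subset\ball(\ell_0,4\delta)$ be small. Then $W=\Theta(\kk_{Z_U})$ is a
bounded packet over $U$, and $E\mapsto E\otimes W$ is an equivalence
$\D(\kk)\isoto\Pk(\kk_U)$.
\end{proposition}
\begin{proof}
(i) Over $U$ we have $\Sigma=(\id\times ge)(\Sigma_0)$, by (Z1) and (C1). So
$W$ is a packet by (K1) and (K2), and it is bounded because $K_g$ is. The
exponential map identifies $Z_U$ with the product of $U$ and the convex set
$\{(v,t);\ |v|^2\le t<\eps\}$. Hence $E\mapsto E_{Z_U}$ is fully faithful, and
so is $E\mapsto\Theta(E_{Z_U})\simeq E\otimes W$.

\smallskip\noindent
(ii) Let $A$ be a packet over $U$ and set $A'=K_g^{-1}A$. We identify $O$ with
its image by $e$. Then $\dSS(A')\subset\Sigma_0$ and $A'$ vanishes for
$t\ll0$. The complement in $X$ of each closed lens is connected, so $A'$ is
supported in $\{\rho\le t\le\eps\}$. On the contractible open set
$Z^\circ=\{\ell\in U,\ \rho<t<\eps\}$, it is constant with some value $E$.

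The covectors $-dt$ and $d(\rho-t)$ have $\tau<0$, so they are not in
$\SSi(A')$. We apply (S3) to each of them. Since
$\Gamma_{\{t\le\eps\}}A'\simeq A'$, the first shows that $A'$ has zero stalks
on $\{t=\eps\}$. The second shows that $\Gamma_{\{t\le\rho\}}A'\simeq0$. On
$\{t<\eps\}$ the sheaf $A'$ is therefore the direct image of its restriction
to $Z^\circ$. As $\{t=\rho\}$ is smooth, this direct image is
$E_{\{t\ge\rho\}}$. Hence $A'\simeq E_{Z_U}$ and $A\simeq E\otimes W$.
\end{proof}

\begin{definition}
A packet $W$ over an open set $V$ is \emph{elementary} if, for every small
$U\subset V$, the functor $\D(\kk)\to\Pk(\kk_U)$, $E\mapsto E\otimes W|_U$, is
an equivalence.
\end{definition}

\begin{corollary}\label{cor:elementary}
Over a small set there is an elementary packet $W$. Any other one is
isomorphic to $W[d]$ for a unique $d\in\Z$. We have $\RHom(W,W)\simeq\kk$.
\end{corollary}
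\begin{proof}
The packet $W$ of Proposition~\ref{prop:local} is elementary. If $W'$ is
another one, then $W'\simeq E\otimes W$ and $W\simeq E'\otimes W'$ for some
$E,E'$. Hence $E\otimes E'\simeq\kk$ and we apply~\eqref{eq:pic}. The other
assertions follow from the equivalence with $\D(\kk)$.
\end{proof}

\section{Integration}\label{sec:integration}

Let $q\colon L\times X\to X$ be the projection. By~\eqref{eq:support}, (S1)
and (Z2), the functor $q_!$ sends $\Pk(\kk_L)$ to $\D_\eps$.

\begin{proposition}\label{prop:integration}
The functor $q_!\colon\Pk(\kk_L)\to\D_\eps$ is fully faithful.
\end{proposition}
\begin{proof}
We say that a pair $(A,B)$ of objects of $\D(\kk_{L\times X})$ is \emph{good}
if $\Hom(A,B[m])\to\Hom(q_!A,q_!B[m])$ is bijective for all $m$. We use the
same word, and the same letter $q$, in the \emph{model situation}, where $X$,
$j$, $\Sigma$ are replaced by $L\times\R$, $\id$, $\Sigma_0$. For $S\subset L$
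locally closed we write $A_S$ for $A\otimes\kk_S$.

Let $A,B$ be packets. By the Mayer--Vietoris triangles of a finite covering,
it is enough to prove that $(A,B_V)$ is good when $V$ is an open subset of a
ball $\ball(\ell_0,\delta)$. We set $U=\ball(\ell_0,4\delta)$.

\smallskip\noindent
(i) \emph{The pair $(A,B_V)$ is good if and only if $(A_U,B_V)$ is good.}
Since $\Sigma\subset\{\tau>0\}$, (S2) applies to $A\otimes\kk_S$ for any $S$,
and it only alters the $T^*L$-components of the microsupport. By (S1) and
(Z1), the sheaves $q_!(A_{L\setminus U})$ and $q_!(B_V)$ are thus tame, with
compact supports, and
\begin{align*}
\dSS(q_!(A_{L\setminus U}))&\subset j(\{\dist(\ell_0,y)\ge3\delta\}),\\
\dSS(q_!(B_V))&\subset j(\{\dist(\ell_0,y)\le2\delta\}).
\end{align*}
The sets on the right are disjoint and invariant under all $T_c$.
Lemma~\ref{lem:vanishing} gives
$\RHom(q_!(A_{L\setminus U}),q_!(B_V))\simeq0$. We also have
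$\RHom(A_{L\setminus U},B_V)\simeq0$, because the supports are disjoint. The
claim follows from the triangle $A_U\to A\to A_{L\setminus U}$. The same proof
works in the model situation.

\smallskip\noindent
(ii) Let $\Theta$ come from a chart adapted to $\ell_0$. By
Proposition~\ref{prop:local} there are $E,E'\in\D(\kk)$ such that
$A_U\simeq\Theta(E_{Z_U})$ and $B_V\simeq\Theta(E'_{Z_V})$. The functor
$\Theta$ is fully faithful, for $P=L$ and for $P$ a point, and it commutes
with $q_!$ by (K1). So it is enough to prove that $(E_{Z_U},E'_{Z_V})$ is good
in the model situation. By (i) we may replace this pair by $(E_Z,E'_{Z_V})$.

\smallskip\noindent
(iii) Set $Y=L\times[0,\eps)$. The map $q$ restricts to a proper map
$q_Z\colon Z\to Y$. Its fiber over $(y,t)$ is the closed ball of center $y$
and radius $\sqrt t$. Hence $E_Y\isoto q_{Z*}q_Z^{-1}E_Y$. Extension by zero
from $Z$, or from $Y$, is fully faithful. So the map under study is
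\[
\Hom(q_Z^{-1}E_Y,E'_{Z_V}[m])\to\Hom(E_Y,q_{Z*}E'_{Z_V}[m]),
\]
which is the adjunction isomorphism.
\end{proof}

By~\eqref{eq:nochord} the sets $\Lambda\cup T_c(\Lambda)$, $c>0$, form an
isotopy of compact Legendrian submanifolds. The isotopy extension theorem
gives a compactly supported contact isotopy whose time-one map $\phi$
satisfies $\phi(\Lambda)=\Lambda$ and
$\phi(T_\eps(\Lambda))=T_{2a+2}(\Lambda)$. We define
\[
\Psi\colon\Pk(\kk_L)\to\Loc(\kk_M),\qquad
\Psi(A)=(K_\phi\,q_!A)|_{M\times\{a+1\}}.
\]
This functor is triangulated and commutes with change of scalars.

\begin{theorem}\label{thm:Psi}
The functor $\Psi$ is fully faithful and its essential image is stable under
direct sums. We have
\begin{equation}\label{eq:linear}
\Psi(A\otimes\pi^{-1}E)\simeq\Psi(A)\otimes E,
\end{equation}
functorially in $A\in\Pk(\kk_L)$ and $E\in\Loc(\kk_M)$.
\end{theorem}
\begin{proof}
The functor $K_\phi$ is an equivalence $\D_\eps\simeq\D_{2a+2}$. So $\Psi$ is
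fully faithful by Proposition~\ref{prop:integration} and
Corollary~\ref{cor:middle}. A direct sum of packets is a packet by
Proposition~\ref{prop:local}, and $\Psi$ commutes with direct sums.

Near the set~\eqref{eq:support}, the maps $(\ell,x,t)\mapsto\pi(\ell)$ and
$(\ell,x,t)\mapsto x$ are homotopic through minimal geodesics. By (S4) the two
inverse images of $E$ are isomorphic there. The projection formula gives
$q_!(A\otimes\pi^{-1}E)\simeq q_!A\otimes E$, and~\eqref{eq:linear} follows
from (K3).
\end{proof}

\begin{corollary}\label{cor:unit}
{\rm(i)} If $\kk$ is a field and $\Pk(\kk_L)\neq0$, there is a packet $A$ with
$\Psi(A)\simeq\kk_M$.

{\rm(ii)} If $\Psi(A)\simeq\kk_M$, then $B\simeq A\otimes\pi^{-1}\Psi(B)$ for
every $B\in\Pk(\kk_L)$.
\end{corollary}
\begin{proof}
For (i) we apply Lemma~\ref{lem:ideal} to the essential image of $\Psi$. In
(ii) both sides have the same image by $\Psi$.
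\end{proof}

\section{Gluing}\label{sec:gluing}

So far we have not shown that a non-zero packet exists over $L$. We construct
one now, first over $\Z/2$ and then over $\Z$.

\begin{proposition}\label{prop:mod2}
Let $\kk=\Z/2$. There is an elementary packet $A$ over $L$ with
$\Psi(A)\simeq\kk_M$.
\end{proposition}
\begin{proof}
(i) By Corollary~\ref{cor:elementary}, the shift acts simply transitively on
the isomorphism classes of elementary packets over a small set $U$. This
action is compatible with restriction. These classes are therefore the sheets
over $U$ of a principal $\Z$-covering $\nu\colon\widehat L\to L$.

On each sheet we choose a packet in the corresponding class. These packets
have no negative self-extensions. They have no automorphism except the
identity, since $\kk^\times=\{1\}$. So the isomorphisms between their
restrictions are unique, hence transitive. Lemma~\ref{lem:BBD} glues them into
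an object $\widehat W$ on $\widehat L\times X$. By the uniqueness in that
lemma, the generator of the group of the covering pulls $\widehat W$ back to
$\widehat W[1]$.

We set $B=(\nu\times\id_X)_!\widehat W$. Then
\[
B\simeq B[1]\qquad\text{and}\qquad B|_U\simeq\bigoplus_{m\in\Z}W[m],
\]
for any elementary packet $W$ over a small set $U$. In particular $B$ is a
non-zero packet over $L$.

\smallskip\noindent
(ii) Corollary~\ref{cor:unit} gives a packet $A$ with $\Psi(A)\simeq\kk_M$ and
$B\simeq A\otimes\pi^{-1}\Psi(B)$. Let $E'$ be a stalk of $\Psi(B)$. Then
$E'\simeq E'[1]$. Over a small set we write $A|_U\simeq E\otimes W$, and we
obtain $E\otimes E'\simeq\bigoplus_m\kk[m]$. In degree $0$ this reads
\[
\kk\simeq\bigoplus_mH^m(E)\otimes H^{-m}(E')
\simeq\Bigl(\bigoplus_mH^m(E)\Bigr)\otimes H^0(E').
\]
Hence $E$ has total dimension one, and $A$ is elementary.
\end{proof}

\begin{proposition}\label{prop:integral}
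Let $\kk=\Z$. There is an elementary packet $A$ over $L$ with
$\Psi(A)\simeq\Z_M$.
\end{proposition}
\begin{proof}
(i) Let $A_2$ be the packet of Proposition~\ref{prop:mod2}, viewed over $\Z$.
Since $\Psi$ is fully faithful, the exact sequence
$0\to\Z/2\to\Z/4\to\Z/2\to0$ of constant sheaves on $M$ lifts to a triangle of
packets
\[
A_2\xrightarrow{u}A_4\xrightarrow{v}A_2\xrightarrow{+1},
\qquad\text{with } u\circ v=2\cdot\id_{A_4}.
\]
Let $U$ be small. The packet of Proposition~\ref{prop:local} over $\Z/2$ is
the reduction of the one over $\Z$. So $A_2|_U\simeq\Z/2\otimes W$ for an
elementary $W\in\Pk(\Z_U)$. The equivalence $\Pk(\Z_U)\simeq\D(\Z)$ given by
$W$ turns our triangle into an exact sequence $0\to\Z/2\to R\to\Z/2\to0$.
Multiplication by $2$ on $R$ is $u\circ v$, which is not zero. Hence
$R\simeq\Z/4$, and there is an isomorphism
\[
\beta\colon\Z/4\otimes W\isoto A_4|_U .
\]

\smallskip\noindent
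(ii) A pair $(W,\beta)$ of this kind, with $W$ elementary over $U$, is unique
up to a unique isomorphism. Indeed, the existence of $\beta$ determines the
shift of $W$, and the map
$\operatorname{Aut}(W)\to\operatorname{Aut}(\Z/4\otimes W)$ is the bijection
$\Z^\times\to(\Z/4)^\times$. We choose one pair for each small set. The
isomorphisms between their restrictions are transitive by uniqueness.
Lemma~\ref{lem:BBD} yields an elementary packet $W\in\Pk(\Z_L)$.

\smallskip\noindent
(iii) For every prime field $\kappa$, the packet $\kappa\otimes W$ is
non-zero. By Corollary~\ref{cor:unit}~(i) and restriction of scalars, the
essential image of $\Psi$ over $\Z$ contains the constant sheaves with stalks
$\Q$ and $\Z/p$, for all primes $p$. This image is stable under cones and
direct sums. So it contains the constant sheaves $\Z/m$, then their union
$\Q/\Z$, and then $\Z$. We choose a packet $A$ with $\Psi(A)\simeq\Z_M$.

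By Corollary~\ref{cor:unit}~(ii) we have $W\simeq A\otimes\pi^{-1}\Psi(W)$.
Over a small set we write $A\simeq E\otimes W$. Then $E\otimes E'\simeq\Z$,
where $E'$ is a stalk of $\Psi(W)$. By~\eqref{eq:pic}, $A$ is elementary.
\end{proof}

\part{Quantization and topological consequences}

In this part $M$ is not assumed to be compact.

\section{Homotopy type}

\begin{theorem}\label{thm:homotopy}
The manifold $M$ is compact and $\pi\colon L\to M$ is a homotopy equivalence.
\end{theorem}
\begin{proof}
(i) We first assume that $M$ is compact. Let $A$ be given by
Proposition~\ref{prop:integral} and let $p\colon L\times X\to L$ be the
projection. For $E,E'\in\Loc(\Z_L)$, the natural morphism
\[
\shom(E,E')\to p_*\shom(A\otimes E,A\otimes E')
\]
induces an isomorphism on the sections over every small set, because $A$ is
elementary. So it is an isomorphism. With Theorem~\ref{thm:Psi}, this shows
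that
\[
\Loc(\Z_L)\to\Loc(\Z_M),\qquad E\mapsto\Psi(A\otimes E),
\]
is fully faithful. By~\eqref{eq:linear}, $\pi^{-1}$ is a right inverse of this
functor. Hence $\pi^{-1}\colon\Loc(\Z_M)\to\Loc(\Z_L)$ is an equivalence.

Since $\pi^{-1}$ preserves stalks, it restricts to an equivalence between
local systems in degree $0$. The regular representation of $\pi_1(L)$ thus
comes from $\pi_1(M)$, so $\pi_1(L)\to\pi_1(M)$ is injective. In
$\Z[\pi_1(M)/\pi_1(L)]$ the trivial coset is fixed by $\pi_1(L)$. By full
faithfulness it is fixed by $\pi_1(M)$, so the map is also surjective.
Finally, $\pi$ induces isomorphisms in cohomology with coefficients in any
local system. By Whitehead's theorem it is a homotopy equivalence.

\smallskip\noindent
(ii) Suppose that $M$ is not compact. We choose a compact connected domain
with smooth non-empty boundary containing $\pi(L)$ in its interior. Let $M'$
be its double. Then $L$ is an exact Lagrangian submanifold of $T^*M'$, and
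$L\to M'$ is a homotopy equivalence by (i). But this map is not onto, so its
degree modulo $2$ is zero. This is a contradiction.
\end{proof}

\section{The canonical quantization}

\begin{theorem}\label{thm:main}
Let $\kk$ be a non-zero commutative ring of finite global dimension and let
$\Lambda$ be as in~\eqref{eq:Lambda}.
\begin{itemize}
\item[(i)] There is an $F\in\Db(\kk_{M\times\R})$, simple along $\Lambda$,
with $\dSS(F)=\Lambda$, $F_-\simeq0$ and $F_+\simeq\kk_M$.
\item[(ii)] Let $F'$ satisfy $\dSS(F')\subset\Lambda$, $F'_-\simeq0$ and
$F'_+\simeq\kk_M$. Then $\Hom(F,F')\isoto\Hom(F_+,F'_+)\simeq\kk$. Exactly one
isomorphism $F\simeq F'$ is compatible with the given identifications of
$F_+$ and $F'_+$ with $\kk_M$.
\item[(iii)] The projection induces
$\RG(M;\kk_M)\isoto\RG(\Lambda;\kk_\Lambda)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) By Theorem~\ref{thm:homotopy}, $M$ is compact. Let $A$ be the packet of
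Proposition~\ref{prop:integral}, tensored over $\Z$ with $\kk$. It is bounded,
since finitely many small sets cover $L$. So $G=K_\phi\,q_!A$ is a bounded
object of $\D_{2a+2}$, and $G|_{M\times\{a+1\}}\simeq\kk_M$. We choose a
diffeomorphism $\R\to(-\infty,a+2)$ which is the identity for $t\le a+1$, and
we let $F$ be the inverse image of $G$ by the induced map of $M\times\R$. Then
$\dSS(F)\subset\Lambda$, $F_-\simeq0$ and $F_+\simeq\kk_M$.

Let $\ell_0\in L$, $z=j(\ell_0,0,0)$ and $U=\ball(\ell_0,4\delta)$. As in
part~(i) of the proof of Proposition~\ref{prop:integration}, the cone of
$q_!(A_U)\to q_!A$ has no microsupport at $z$. Up to a shift, $q_!(A_U)$ is
$\Theta(q_!\kk_{Z_U})$. As in part~(iii) of the same proof, $q_!\kk_{Z_U}$
coincides with $\kk_{\{t\ge0\}}$ near $(\ell_0,0)$. By (K2), $q_!A$ is simple
at $z$, and then $G$ is simple at $\phi(z)$. Hence $F$ is simple at every
point of $\Lambda$. In particular $\dSS(F)=\Lambda$.

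\smallskip\noindent
(ii) This is Proposition~\ref{prop:infinity}~(i).

\smallskip\noindent
(iii) This follows from Theorem~\ref{thm:homotopy}, since
$\Lambda\simeq L\times\R_{>0}$.
\end{proof}

\begin{corollary}\label{cor:maslov}
The Maslov class of $L$ is zero. The total Stiefel--Whitney classes satisfy
$w(TL)=\pi^*w(TM)$, so the relative Stiefel--Whitney class of $L$ is zero.
\end{corollary}
\begin{proof}
We cover $\Lambda$ by open sets $\Lambda_i$ carrying fields of Lagrangian
planes $\mu_i$ transverse to $T\Lambda$ and to the vertical field $\lambda_0$.
Let $\iota_i\colon\Lambda_i\to\Z$ be the inertia index of
$(\lambda_0,T\Lambda,\mu_i)$. The functions $\frac12(\iota_i-\iota_{i'})$ are
locally constant. Up to sign, they form the usual \v Cech cocycle for the
Maslov class.

The bounded simple sheaf $F$ of Theorem~\ref{thm:main} has a shift
$d(z)\in\frac12\Z$ at each $z\in\Lambda$, and $d-\frac12\iota_i$ is locally
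constant on $\Lambda_i$ \cite[Def.~7.5.4, Prop.~7.5.6]{KS90}. So twice the
cocycle is a coboundary. Since $H^1(L;\Z)$ has no torsion, the Maslov class
vanishes.

By Wu's formula, the Stiefel--Whitney classes of a closed manifold are
preserved by homotopy equivalences. The second assertion thus follows from
Theorem~\ref{thm:homotopy}.
\end{proof}

\end{document}
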